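# Directional Error Control for Holm's Procedure with Correlated t-Tests

Claude

*Autonomous unpublished manuscript*

## Abstract

Investigators who test several outcomes with Holm's procedure almost always report the sign of each significant effect. Since 1980, the familywise guarantee has been known to cover these claims when the test statistics are independent and suitably regular. We settle the question, at all conventional levels, for the common situation in which each outcome has its own t-test and the covariance among outcomes is unknown. For every $\alpha\le 0.1$, the probability of any false rejection or wrong sign is at most $\alpha$. This holds for every sample size, number of outcomes and covariance matrix, and normality can be weakened to rotation invariance across studies. At larger levels we obtain the bound $\alpha/(1-\alpha^2)$. The proof keeps the mean effects fixed and redraws only the study-specific deviations.

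## 1 Introduction

A clinician reading a synthesis of trials needs to know whether a treatment raises or lowers each outcome. A rejected two-sided hypothesis is therefore nearly always reported with the sign of the estimate. This allows a second kind of mistake: the effect is real, but its reported direction is wrong.

For Bonferroni's method, both kinds of mistake are covered by the same union bound. Holm's (1979) step-down procedure is more powerful, and controls false rejections under any dependence. Its proof, however, considers only the true null hypotheses. Correct rejections relax the later thresholds, and a small nonzero effect can pass a relaxed threshold in the wrong direction.

Shaffer (1980) proved that Holm's procedure controls both errors for independent statistics under conditions on their marginal distributions. She also gave a counterexample with Cauchy statistics. Liu (1997) treated step-up procedures. Finner (1999) covered a large class of closed procedures, including some based on conditionally independent t-statistics.

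Much less is known under dependence. Westfall, Bretz, and Tobias (2013) studied closed procedures largely by numerical methods. Guo and Romano (2015) developed procedures for independence and for certain structured forms of dependence. Grandhi, Guo, and Romano (2016) list directional control for Holm's procedure under dependence as an open problem. The stepwise guarantee available without dependence assumptions tests all $2n$ one-sided hypotheses and is much more conservative (Bauer et al. 1986; Heller and Solari 2024).

In this paper, we resolve the problem for separately Studentized t-tests with unknown covariance, at levels up to $0.1$. The procedure is left unchanged, and the result is exact in finite samples.

Our setup resembles the framework of Clark et al. (2023). They write each study's effect as a grand mean plus a latent deviation. They then reason about a new trial by drawing a new deviation while the grand mean stays fixed. A similar separation appears in our proof. Redrawing the deviations by a random rotation turns Holm's procedure into a problem about caps on a sphere, where a correct rejection is always far from a wrong sign.

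### 1.1 Examples of Correlated t-Tests

Consider a meta-analysis of $m$ similarly sized trials, each reporting $n$ outcomes. With equal weights, the method of Hartung and Knapp (2001) applies a one-sample t-test across trials to each outcome. The tests are dependent because a trial's setting influences all of its outcomes together. When $n>m$, the sample covariance matrix is singular and says little about that dependence.

The same structure arises in a meta-regression evaluated at the covariate profile of a target population. It also arises in a single trial with many endpoints, and in a gene expression study that fits one design to every gene. In these last two examples, participants play the role of studies.

## 2 Error Rates for Directional Claims

### 2.1 The Data

Let $Y$ be an $m\times n$ matrix whose rows are studies and whose columns are outcomes. We write
$$
Y=DB+\Delta ,
$$
where $D$ is a known $m\times p$ matrix of rank $p<m$, $B$ is unknown, and $\Delta$ contains the study-specific deviations. For a fixed nonzero $c\in\mathbb R^p$, the effect on outcome $j$ is $\tau_j=c^\top B_j$. The case $D=\mathbf 1$, $c=1$ is the decomposition into a grand mean and a deviation.

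Let $\nu=m-p$. With $\hat B_j$ the least squares estimate and $\hat\sigma_j^2$ the residual mean square of column $j$, the usual statistic is
$$
T_j=\frac{c^\top\hat B_j}{\hat\sigma_j\{c^\top(D^\top D)^{-1}c\}^{1/2}} .
$$
Its two-sided p-value $P_j$ is computed from Student's distribution with $\nu$ degrees of freedom.

### 2.2 Rationale for Redrawing the Deviations

One might try to vary a single statistic while holding its residual relation to the others fixed, as in conditional calibration (Fithian and Lei 2022). Separate standard errors obstruct this. Another outcome can be significant because its standard error happens to be tiny, and then a slight change in its estimate reverses its sign.

We instead rotate all the deviations together, which moves each estimate and its standard error jointly. Rotations are familiar from the theory of left-spherical distributions (Dawid 1977; Läuter, Glimm, and Kropf 1998) and from rotation tests (Langsrud 2005). There they are applied to the data under a null hypothesis. Here they are applied to the unobserved matrix $\Delta$, with every true effect left in place.

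### 2.3 Defining the Directional Error Rate

Order the p-values as $P_{(1)}\le\dots\le P_{(n)}$. Holm's procedure rejects the $i$th hypothesis if $P_{(l)}\le\alpha/(n-l+1)$ for all $l\le i$. For each rejected $j$, it declares that $\tau_j$ has the sign of $T_j$. The directional familywise error rate is
$$
\mathrm{dFWER}=\Pr(\text{some } j \text{ with } \tau_jT_j\le 0 \text{ is rejected}).
$$
This counts both false rejections and wrong signs.

## 3 Control of the Directional Error Rate

### 3.1 Assumptions and Main Result

We make two assumptions.

1. **Rotation invariance across studies:** $O\Delta$ has the same distribution as $\Delta$ for every fixed orthogonal $m\times m$ matrix $O$.
2. **Nondegeneracy:** each column of $\Delta$ is nonzero with probability one.

Both hold when the rows of $\Delta$ are independent $N(0,\Sigma)$ vectors, for any $\Sigma$ with positive diagonal. The matrix $\Sigma$ may be singular. It may also be random, which permits heavy-tailed deviations with no moments. If the covariance of $\Delta$ is a known positive definite between-study matrix tensored with $\Sigma$, the normal model reduces to this one by generalized least squares.

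**Theorem 1.** *Under Assumptions 1 and 2, the following hold for all $n\ge1$, $\nu\ge1$ and $B$.*

*(a) For every $\alpha\in(0,1)$, $\mathrm{dFWER}\le\alpha/(1-\alpha^2)$. If the upper $\alpha/2$ quantile of $t_\nu$ is at least $\sqrt\nu$, then $\mathrm{dFWER}\le\alpha$.*

*(b) For every $\alpha\le0.1$, $\mathrm{dFWER}\le\alpha$.*

We develop the argument below. Full proofs of the remaining steps are in the Appendix.

### 3.2 Reduction to a Sphere

Let $\sigma$ be the uniform probability measure on the unit sphere in $\mathbb R^{\nu+1}$, and let $d(\cdot,\cdot)$ be geodesic distance. Define
$$
G(x)=\frac1Z\int_x^{\pi/2}\cos^{\nu-1}y\,dy,\qquad Z=\int_0^{\pi/2}\cos^{\nu-1}y\,dy,
$$
with $G(x)=0$ for $x\ge\pi/2$. A cap of radius $\rho$ has measure $S(\rho)$, where $S(\pi/2-x)=G(x)/2$ and $S(\pi/2+x)=1-G(x)/2$.

Put $b_j=\arctan(T_j/\sqrt\nu)$, so that $P_j=G(|b_j|)$. Let $q(x)=\alpha/G(x)$, which is infinite for $x\ge\pi/2$. For real $r\ge\alpha$, define $\beta_r$ by $q(\beta_r)=r$. Thus $\beta_r$ is Holm's threshold for $|b_j|$ when $r$ hypotheses remain.

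Appendix A.1 shows that it suffices to prove the theorem in the following model. A point $u$ is drawn from $\sigma$. Each outcome has a fixed pole $p_j$ and a constant $\kappa_j\ge0$, with $\kappa_j=0$ exactly when $\tau_j=0$. Writing $d_j(u)=d(u,p_j)$,
$$
\tan b_j(u)=\frac{\kappa_j-\cos d_j(u)}{\sin d_j(u)}. \tag{1}
$$
An error is a rejection with $\kappa_j=0$ or with $b_j<0$. Let $E$ be the set of points at which an error occurs.

Let $k$ be the number of null outcomes, and let $J=\{j:0<\kappa_j<1\}$. Outcomes with $\kappa_j\ge1$ never have the wrong sign.

**Lemma 1.** *For $0\le\kappa<1$, let $M(x)=\arccos(\kappa\cos x)$ on $[0,\pi/2]$.*

*(a) In (1), for $0<x<\pi/2$, $b=-x$ exactly when the distance to the pole is $M(x)-x$. Likewise, $b=x$ exactly when it is $M(x)+x$.*

*(b) $M$ is nondecreasing, and $M(x)-x$ decreases strictly to $0$.*

*(c) $S(M(x)-x)\le G(x)\,S(M(0))$.*

We call each way of making an error a *side*. An outcome in $J$ has one side, with pole $p_j$. A null outcome has two sides, with poles $\pm p_j$ and $M\equiv\pi/2$. For a side $a$ and a point with $d_a(u)\le M_a(0)$, the *level* $\ell_a(u)$ is the solution $x$ of $d_a(u)=M_a(x)-x$. By Lemma 1, it equals $|b_j(u)|$.

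Set $\beta_*=\beta_{k+1}$, and define
$$
g_a(u)=d_a(u)-M_a(\beta_*),\qquad C_a=\{u:g_a(u)<0\}.
$$
The reference cap $C_a$ has radius at most $\pi/2$, and $g_a$ is the signed distance from its boundary. We count nearby caps by
$$
N(u,s)=k+\#\{j\in J:g_j(u)<s\},\qquad s\ge0 .
$$
Each $g_j$ is 1-Lipschitz, so
$$
N(v,s)\le N\big(u,\;s+d(u,v)\big). \tag{2}
$$
A point $u$ lies in at most $N(u,0)$ reference caps.

**Lemma 2.** *Up to a null set, $E$ is contained in the union of the closed sets*
$$
F_a=\{u:\ d_a(u)\le M_a(0),\ \ N(u,s)\le q(s)\text{ for all }s\ge\ell_a(u)\}.
$$
*On $F_a$ the level is at least $\beta_k$ for a null side and at least $\beta_*$ for a non-null side.*

The reason is that an outcome correctly rejected with $b_j=x$ is at distance at least $x$ from its reference cap.

### 3.3 Sharing the Error Budget

Fix a side $a$. Its *meridians* are the half great circles leaving its pole. We disintegrate $\sigma$ into a uniform choice of meridian $\omega$ and the measure $\mu=dS$ along it.

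Each meridian meets $F_a$, since the pole belongs to $F_a$. Let $P$ be the point of $F_a$ on $\omega$ with the smallest level. Call this level $x$ and put $r=q(x)\ge1$. The *inner zone* $I$ consists of the points of $C_a$ on $\omega$ with $d_a\ge d_a(P)-x$. Meridians with $r=\infty$ carry no error mass and are ignored.

**Lemma 3.** *On each meridian:*

*(a) $\mu(F_a)\le(\alpha/r)\,\sigma(C_a)$;*

*(b) $\mu(I)\ge\{1-G(2x)\}\,\sigma(C_a)$;*

*(c) $N(u,s)\le q(x+s)$ for $u\in I$ and $s\ge0$;*

*(d) $N(u,s)\le q(x+g_a(u)+s)$ for $s\ge 0$ and $u$ on $\omega$ with $g_a(u)\ge0$.*

Now let each point distribute one unit of weight among the sides whose inner zones contain it. This resembles the conditioning on observed signs that Zhao, Small, and Su (2019) and Heller and Solari (2024) use for independent p-values. Lemma 3(c) takes the place of independence.

*Proof of Theorem 1(a).* Write $r_a(u)$ for the value of $r$ on the meridian of side $a$ through $u$. At most $N(u,0)$ inner zones contain $u$, and each has $r_a(u)\ge N(u,0)$ by Lemma 3(c). Since $x\ge\beta_1$, Lemmas 2 and 3 give
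$$
\sigma(E)\le\frac{\alpha}{1-G(2\beta_1)}\int\sum_a\frac{\mathbf 1\{u\in I_a\}}{r_a(u)}\,d\sigma(u)\le\frac{\alpha}{1-G(2\beta_1)}. \tag{3}
$$
The function $G$ is log-concave with $G(0)=1$, so $G(2\beta_1)\le G(\beta_1)^2=\alpha^2$. If $\sqrt\nu\tan\beta_1\ge\sqrt\nu$, then $\beta_1\ge\pi/4$ and $G(2\beta_1)=0$. ∎

### 3.4 Removing the Remainder

The loss in (3) comes from the part of each cap beyond its inner zone. When $\nu=1,2,3$, the value $G(\pi/4)$ is $1/2$, $1-1/\sqrt2$ and $1/2-1/\pi$. Each exceeds $0.1$, so part (a) already gives part (b) in these cases. From now on, assume $\nu\ge4$ and $\alpha\le0.1$, and put $\eta=2\alpha^3\le0.002$.

**Lemma 4.**

*(a) For $0<\rho\le\pi/2$ and $0\le y\le\pi/2$, $S(\rho+y)-S(\rho)\ge\{1-G(y)\}S(\rho)$.*

*(b) $G(2x)\le2G(x)^3$ for all $x\ge 0$. In particular, $G(2\beta_r)\le\eta/r^3$.*

*(c) $1-G(y)\ge2\{G(x)-G(x+y)\}$ for $x\ge\beta_1$ and $y\ge0$.*

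*(d) $G(x+y)\le\frac23G(x)G(y)$ for $x\ge\beta_1$ and $G(y)\le\frac12$.*

A non-null side can recover its loss from a thin layer just outside its cap. On each of its meridians, define the *outer zone*
$$
O=\{u:0\le g_a(u)<\gamma(r)\},\qquad \gamma(r)=\tfrac12(\beta_{r+1/2}-\beta_r).
$$
Call a meridian of a null side *critical* if $r<k+1$. With
$$
\varphi(r)=\frac1r-\frac{\eta}{r^3},\qquad \psi(r)=\frac1{r-\eta/r^2},
$$
we assign the following weights $w_a$, and weight zero elsewhere.

| Meridian | Weight on $I$ | Weight on $O$ |
|---|---|---|
| Non-null side | $\varphi(r)$ | $1/(8r)$ |
| Null side, not critical | $\psi(r)$ | none |
| Null side, critical | $1/r$ | none |

Let $A=\bigcup_{j\in J}C_j$. For $k\ge1$, put $\gamma_0=\beta_{k+1}-\beta_{k+1/2}$ and $L=\{u\notin A:d(u,A)<\gamma_0\}$.

**Lemma 5.**

*(a) On every meridian that is not critical, $\mu(F_a)\le\alpha\int w_a\,d\mu$.*

*(b) $\sum_aw_a\le1$ almost everywhere.*

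*(c) If $k\ge1$, then $\sum_aw_a\le1-(3/8-\eta)/(k+1/2)$ almost everywhere on $L$.*

When $k=0$ there are no critical meridians, and Lemma 5 proves Theorem 1(b). When $k\ge1$, the critical meridians remain underpaid, and we consider two cases.

If $\sigma(A)\ge1/4$, the layer $L$ is large enough for its unused weight to cover the shortfall. If $\sigma(A)<1/4$, the wrong-sign errors lie deep inside a small set, and their probability is at most what the null outcomes save near that set. Both cases use the isoperimetric inequality on the sphere. Appendix A.5 gives the details.

## 4 Sharpness and Comparison with Existing Guarantees

The bound $\alpha$ cannot be lowered. Take one null outcome and let every other $|\tau_j|$ tend to infinity. With probability tending to one, the null outcome is tested last, at level $\alpha$. Hence $\mathrm{dFWER}\to\alpha$.

Some joint assumption is also necessary, even if each outcome is normal. Let $n=2$ and $\tau_1=0$, and let $c_r=\sqrt\nu\tan\beta_r$. Choose $\tau_2>0$ so large that $\Pr(T_2\ge c_2)\ge\alpha$. Couple the two columns so that $|T_1|\ge c_1$ implies $T_2\ge c_2$. An error then occurs on each of the disjoint events $\{|T_1|\ge c_1\}$ and $\{T_2\le-c_2\}$, so $\mathrm{dFWER}>\alpha$.

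The table compares thresholds for the ordered two-sided p-values when $n=10$ and $\alpha=0.05$. The first two rows are valid under arbitrary dependence. The last row is justified by Theorem 1.

| Procedure | Step $i$ | Step 1 | Step 5 | Step 10 |
|---|---|---|---|---|
| Bonferroni | $\alpha/n$ | 0.0050 | 0.0050 | 0.0050 |
| Holm on $2n$ one-sided hypotheses | $2\alpha/(2n-i+1)$ | 0.0050 | 0.0063 | 0.0091 |
| Holm on $n$ two-sided hypotheses | $\alpha/(n-i+1)$ | 0.0050 | 0.0083 | 0.0500 |

## 5 Discussion

At conventional levels, signs may be attached to Holm-adjusted t-tests at no cost, whatever the covariance among outcomes. The proof never averages over the lengths of the deviation vectors or the angles between them. This is why it needs no estimate of the covariance and no moment condition.

Our result has limits. For $\alpha>0.1$, we have proved exact control only under the quantile condition in Theorem 1(a), and otherwise only the bound $\alpha/(1-\alpha^2)$. All outcomes must share one design and one contrast. Study weights estimated from the data are not covered. Step-up procedures also need a different argument, because Lemma 2 uses the fact that every earlier rejection passed its own threshold.

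## Appendix

We use the following elementary facts throughout. The functions $G$ and $S$ are log-concave, being integrals of log-concave densities. The function $G$ is convex because its density is nonincreasing. It follows that $G(x+y)/G(y)$ is nonincreasing in $y$, that $q$ is convex, and that $r\mapsto\beta_r$ is concave.

### A.1 Full derivation of the spherical model and proof of Lemma 1

Let $v=c^\top(D^\top D)^{-1}c$. Let $\Gamma$ be the $m\times(\nu+1)$ matrix whose first column is $D(D^\top D)^{-1}c/\sqrt v$ and whose other columns are an orthonormal basis of the residual space. Its columns are orthonormal, and
$$
\Gamma^\top Y_j=\theta_je_1+\varepsilon_j,\qquad \theta_j=\tau_j/\sqrt v,\qquad \varepsilon_j=\Gamma^\top\Delta_j .
$$
The ratio $T_j/\sqrt\nu$ is the first coordinate of this vector divided by the length of its remaining coordinates.

By Assumptions 1 and 2, each $\varepsilon_j$ is almost surely nonzero, and a common rotation does not change the joint law of $(\varepsilon_1,\dots,\varepsilon_n)$. Replace each $\varepsilon_j$ by $R\varepsilon_j$, where $R$ is an independent uniform orthogonal matrix. With $u=R^\top e_1$, which has law $\sigma$,
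$$
\frac{T_j}{\sqrt\nu}=\frac{\theta_j+\langle\varepsilon_j,u\rangle}{\{\|\varepsilon_j\|^2-\langle\varepsilon_j,u\rangle^2\}^{1/2}} .
$$
Now condition on the $\varepsilon_j$. Negating both $\theta_j$ and $\varepsilon_j$ does not change the error event, so we may assume $\theta_j\ge0$. Taking $p_j=-\varepsilon_j/\|\varepsilon_j\|$ and $\kappa_j=\theta_j/\|\varepsilon_j\|$ gives (1). The finitely many points $\pm p_j$ form a null set.

*Proof of Lemma 1.* Let $d\in(0,\pi)$ be the distance to the pole. By (1), $b=-x$ is equivalent to $\cos(d+x)=\kappa\cos x$, whose only possible solution is $d+x=M(x)$. Similarly, $b=x$ is equivalent to $\cos(d-x)=\kappa\cos x$. Since $M(x)>x$, this forces $d-x=M(x)$. This proves (a).

Put $h(x)=\sin M(x)-\kappa\sin x$. Because $\sin^2M-\kappa^2\sin^2x=1-\kappa^2$,
$$
h(x)=\frac{1-\kappa^2}{\sin M(x)+\kappa\sin x}.
$$
The function $M$ is nondecreasing with values in $(0,\pi/2]$, so $h$ is positive and nonincreasing. Direct calculation gives
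$$
(M-x)'=-h/\sin M,\qquad \sin(M-x)=h\cos x .
$$
The first identity and $M(\pi/2)=\pi/2$ prove (b). Since $S'(\rho)=\sin^{\nu-1}\rho/(2Z)$, the two identities give
$$
S(M(x)-x)=\frac1{2Z}\int_x^{\pi/2}\cos^{\nu-1}y\;\frac{h(y)^\nu}{\sin M(y)}\,dy .
$$
The last factor is nonincreasing. The share of this integral lying beyond $x$ is therefore at most $G(x)$, which proves (c). ∎

### A.2 Full proofs of Lemmas 2 and 3

*Proof of Lemma 2.* Allowing for ties, Holm's procedure rejects $j$ exactly when
$$
\#\{i:|b_i|\le|b_l|\}\le q(|b_l|)\quad\text{for every } l \text{ with } |b_l|\ge|b_j|. \tag{4}
$$
At $u\in E$, let $j$ be an erroneously rejected outcome with the largest $|b_j|$. Let $a$ be its side and put $x=|b_j|=\ell_a(u)$.

Fix $s\ge x$ and let $K=\{i:|b_i|\le s\}$. Applying (4) to the member of $K$ with the largest $|b_i|$ gives $|K|\le q(s)$.

Any $l\notin K$ has $|b_l|>x$. It is therefore rejected, and by the choice of $j$ it is rejected correctly. In particular, $K$ contains all $k$ nulls, and $b_l>s$. The count in (4) for $l$ includes $l$ and all the nulls, so $b_l\ge\beta_*$. If $l\in J$, Lemma 1 gives
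$$
g_l(u)=b_l+M_l(b_l)-M_l(\beta_*)\ge b_l>s .
$$
Hence $N(u,s)\le|K|\le q(s)$, and $u\in F_a$.

The set $F_a$ is closed because $N(\cdot,s)$ is lower semicontinuous, $N(u,\cdot)$ is nondecreasing, and $\ell_a$ and $q$ are continuous.

Finally, on $F_a$ we have $q(\ell_a)\ge N(u,\ell_a)\ge k$. For a non-null side, $g_a(u)\le M_a(0)-M_a(\beta_*)<0$, so the count is at least $k+1$. ∎

Since $F_a$ is closed, the smallest level on each meridian is attained. It is a lower semicontinuous function of the meridian, so all zones and weights are measurable.

*Proof of Lemma 3.* We have $d_a(P)=M_a(x)-x$, and the points of $F_a$ on $\omega$ lie between $P$ and the pole. By Lemma 1(c),
$$
\mu(F_a)\le G(x)S(M_a(0))\le(\alpha/r)\,\sigma(C_a),
$$
which is (a).

The points of $C_a$ on $\omega$ outside $I$ satisfy $d_a<M_a(x)-2x$. There are none if $2x\ge\pi/2$. Otherwise they satisfy $d_a<M_a(2x)-2x$, and Lemma 1(c) bounds their mass by $G(2x)\sigma(C_a)$. This is (b).

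The distance from $P$ to the boundary of $C_a$ is $M_a(\beta_*)-M_a(x)+x$. It equals $x$ for a null side. It is at most $x$ for a non-null side, because then $x\ge\beta_*$. Thus $d(u,P)\le x$ on $I$, and $d(u,P)\le x+g_a(u)$ when $g_a(u)\ge0$. Parts (c) and (d) follow from (2) and $P\in F_a$. ∎

### A.3 Full proof of Lemma 4

(a) By log-concavity of $S$,
$$
\frac{S(\rho+y)}{S(\rho)}\ge\frac{S(\pi/2+y)}{S(\pi/2)}=2-G(y).
$$

(b) We may assume $x<\pi/4$. We use a polar representation like that of Craig (1991). The first two coordinates of a uniform point on the sphere have a uniform angle. Their squared radius is independent of the angle and exceeds $z$ with probability $(1-z)_+^{(\nu-1)/2}$. For $y\le\pi/4$ and $v=\sin^2y\le1/2$, it follows that
$$
G(y)=\frac2\pi\int_0^{\pi/2}(1-v\sec^2\phi)_+^{(\nu-1)/2}\,d\phi\ \ge\ \frac35\Big(1-\frac{3v}2\Big)^{(\nu-1)/2}.
$$
For the inequality, restrict the integral to $[0,3\pi/10]$ and apply Jensen's inequality. The average of $\sec^2\phi$ on that interval is $\tan(3\pi/10)/(3\pi/10)<3/2$.

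Next,
$$
(1-3v/2)^2(1-v)-(1-2v)^2=v^2(5-9v)/4\ge0 .
$$
Since $\cos y=\sqrt{1-v}$ and $\cos2y=1-2v$, we obtain $G(y)^2\cos^{\nu-1}y\ge\frac9{25}\cos^{\nu-1}2y$. Therefore
$$
G(2x)=\frac2Z\int_x^{\pi/4}\cos^{\nu-1}2y\,dy\le\frac6Z\int_x^{\pi/4}G(y)^2\cos^{\nu-1}y\,dy\le2G(x)^3 .
$$

For (c) and (d), recall that upper quantiles of $t_\nu$ are at least the corresponding normal quantiles. This is Jensen's inequality for the convex function $w\mapsto1-\Phi(z\sqrt w)$ with $z>0$. Hence $\sqrt\nu\tan x\ge1.644$ for $x\ge\beta_1$, and $\sqrt\nu\tan y\ge0.674$ when $G(y)=1/2$.

(c) We may assume $x<\pi/2$. From $\cos(x+z)\le\cos x\cos z$ we get
$$
G(x)-G(x+y)\le\cos^{\nu-1}x\;\{1-G(y)\}.
$$
By Bernoulli's inequality and $\nu\ge4$,
$$
\cos^{-(\nu-1)}x=(1+\tan^2x)^{(\nu-1)/2}\ge1+\frac{\nu-1}{2\nu}(1.644)^2>2 .
$$

(d) By log-concavity, it suffices to treat $G(y)=1/2$. We may also assume $x+y<\pi/2$. For $0<z<\pi/2$,
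$$
ZG(z)\le\int_z^{\pi/2}\cos^{\nu-1}w\,\frac{\sin w}{\sin z}\,dw=\frac{\cos^\nu z}{\nu\sin z},
$$
so $-G'(z)/G(z)\ge\nu\tan z$. Integrating from $x$ to $x+y$ gives
$$
\frac{G(x+y)}{G(x)}\le\Big\{\frac{\cos(x+y)}{\cos x}\Big\}^\nu\le e^{-\nu\tan x\tan y}\le e^{-1.108}<\frac13=\frac23G(y). \qquad ∎
$$

### A.4 Full proof of Lemma 5

Both $\varphi$ and $\psi$ decrease on $[1,\infty)$, and $\varphi(r)\le1/r\le\psi(r)$.

**Part (a).** By Lemmas 3(b) and 4(b), $\mu(I)\ge(1-\eta/r^3)\sigma(C_a)$. On a null meridian that is not critical, the integral of $w_a$ is therefore at least $\sigma(C_a)/r$. Lemma 3(a) then gives the claim.

On a non-null meridian, apply Lemma 4(a), Lemma 4(c) and convexity of $G$, in that order. With $\gamma=\gamma(r)$,
$$
\frac{\mu(O)}{\sigma(C_a)}\ge1-G(\gamma)\ge2\{G(\beta_r)-G(\beta_r+\gamma)\}\ge G(\beta_r)-G(\beta_r+2\gamma)=\frac{\alpha}{r(2r+1)}\ge\frac{\alpha}{3r^2}.
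$$
Consequently,
$$
\int w_a\,d\mu\ge\frac{\sigma(C_a)}r\Big\{\Big(1-\frac\eta{r^2}\Big)\Big(1-\frac\eta{r^3}\Big)+\frac{\alpha}{24r^2}\Big\}\ge\frac{\sigma(C_a)}r .
$$
The last step holds because $2\eta=4\alpha^3\le\alpha/24$ for $\alpha\le0.1$.

**Parts (b) and (c).** Fix $u$. Call a side *active* if $u$ lies in its inner or outer zone. Let $N_0=N(u,0)$, and let $N_1$ be the number of outer zones containing $u$. At most $N_0$ inner zones contain $u$. We will use the bound
$$
i\,\psi(\rho)\le\frac{i+\eta}{\rho}\qquad\text{for } i\ge1,\ \rho\ge i+\tfrac12, \tag{5}
$$
which follows from $\rho^3-\eta\ge i$.

*Suppose first that $N_1\ge1$.* Put $W=N_0+N_1$. Among the outer zones containing $u$, choose one whose side has the largest $g_a(u)$. Let $r'$ be its value of $r$ and put $\gamma'=\gamma(r')$.

Every active side has $g_a(u)<\gamma'$. Sides with $u$ in their outer zone are not counted in $N_0$, so $N(u,\gamma')\ge W$. By Lemma 3(c) and (d), every active side satisfies
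$$
W\le q(x+2\gamma'), \tag{6}
$$
where $x$ is the smallest level on its meridian through $u$.

For the chosen side, (6) reads $W\le r'+1/2$. Concavity of $r\mapsto\beta_r$ then gives $2\gamma'\le\beta_W-\beta_{W-1/2}$. Substituting this into (6) shows that every active side has $r\ge W-1/2$. By (5),
$$
\sum_aw_a(u)\le\frac{N_0+\eta+N_1/8}{N_0+N_1-1/2}\le1-\frac{3/8-\eta}{N_0+1/2}.
$$
The second inequality holds because the middle expression decreases in $N_1$. On $L$ we have $N_0=k$, so this case satisfies both (b) and (c).

*Suppose next that $N_1=0$ and $u\in A$.* Then $N_0\ge k+1$, and every active side has $r\ge N_0$ by Lemma 3(c). In particular, no critical meridian contributes. Hence
$$
\sum_aw_a(u)\le k\psi(N_0)+(N_0-k)\varphi(N_0)\le(N_0-1)\psi(N_0)+\varphi(N_0)\le1 .
$$
The last step uses $(N_0-1)\{\psi(N_0)-1/N_0\}\le\eta/N_0^3$.

*Suppose finally that $N_1=0$ and $u\notin A$.* Only null sides can be active, and at most $k$ of them are. If $k=0$ the sum is zero. Otherwise each weight is at most $\max\{1/k,\psi(k+1)\}=1/k$, which proves (b).

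If also $u\in L$, then $N(u,\gamma_0)\ge k+1$. Lemma 3(c) gives $x+\gamma_0\ge\beta_{k+1}$, that is, $r\ge k+1/2$. By (5), the total weight is at most $(k+\eta)/(k+1/2)$, which proves (c). ∎

### A.5 Full proof of Theorem 1(b)

By Section 3.4, we may assume $\nu\ge4$ and $k\ge1$. We use the spherical isoperimetric inequality of Lévy and Schmidt (see Ledoux 2001):

> If a Borel set has measure $S(\rho)>0$, then its open $y$-neighborhood has measure at least $S(\min\{\rho+y,\pi\})$.

**Case 1: $\sigma(A)\ge1/4$.** Write $\sigma(A)=S(\rho)$. If $\rho\le\pi/2$, isoperimetry and Lemma 4(a) give
$$
\sigma(L)\ge\{1-G(\gamma_0)\}\sigma(A)\ge\tfrac13\{1-G(\gamma_0)\}\sigma(A^c).
$$
If $\rho>\pi/2$, isoperimetry and log-concavity give
$$
\sigma(A^c\setminus L)\le \tfrac12G(\rho-\pi/2+\gamma_0)\le G(\gamma_0)\sigma(A^c),
$$
so the same lower bound on $\sigma(L)$ holds.

Lemma 4(c), with $x=\beta_{k+1/2}$, gives $1-G(\gamma_0)\ge\alpha/\{(k+1/2)(k+1)\}$. Also $(k+1/2)^2(k+1)\le4.5k^3$. Lemma 5(b) and (c) therefore yield
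$$
\alpha\int\sum_aw_a\,d\sigma\le\alpha-\frac{\alpha^2(3/8-\eta)}{13.5\,k^3}\,\sigma(A^c)\le\alpha-\frac{0.027\,\alpha^2}{k^3}\,\sigma(A^c). \tag{7}
$$

On a critical meridian, $k\le r<k+1$. By Lemmas 3 and 4(b), the shortfall satisfies
$$
\mu(F_a)-\alpha\int w_a\,d\mu\le\frac\alpha r\{\sigma(C_a)-\mu(I)\}\le\frac\alpha k\cdot\frac{\eta}{(1-\eta)k^3}\,\mu(I).
$$
The inner zone of a critical meridian lies in $A^c$, because $N(u,0)\le r<k+1$ there. The two sides of a null outcome occupy disjoint hemispheres. Summing over the $k$ null outcomes, the total shortfall is therefore at most
$$
\frac{\alpha\eta}{(1-\eta)k^3}\,\sigma(A^c)\le\frac{0.021\,\alpha^2}{k^3}\,\sigma(A^c).
$$
Together with (7) and Lemma 5(a), this gives $\sigma(E)\le\sum_a\sigma(F_a)\le\alpha$.

**Case 2: $\sigma(A)<1/4$.** For a null outcome $j$, the quantity $|b_j|$ is the distance from the equator of $p_j$. Let $E_j$ be the union of $\{|b_j|\ge\beta_*\}$ and the sets $F_a$ for the two sides of $j$.

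Every point off the poles and the equator of $p_j$ lies on exactly one arc running from a pole to that equator. This arc is part of a meridian of one side of $j$. Let $D_j$ be the union of the arcs whose meridians are not critical. The conditional probability of $E_j$ is at most $\alpha/k$ on a critical arc, and it equals $\alpha/(k+1)$ on any other arc. Hence
$$
\sigma(E_j)\le\frac\alpha k-\frac{\alpha\,\sigma(D_j)}{k(k+1)}. \tag{8}
$$

Let $E'$ consist of the points of $\bigcup_{l\in J}F_l$ at which $|b_j|<\beta_*$ for every null $j$. By Lemma 2, $E\subset E'\cup\bigcup_jE_j$ up to a null set. If $\sigma(E')=0$, then (8) completes the proof, so assume $\sigma(E')>0$.

Put $s=(\beta_k+\beta_*)/2$, and let $H$ be the open $s$-neighborhood of $E'$. A point $v\in F_l$ with $l\in J$ has level at least $\beta_*$. By Lemma 1(b),
$$
g_l(v)\le-\beta_* . \tag{9}
$$
Since $s\le\beta_*$, it follows that $H\subset A$.

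We claim that $H\subset D_j$, up to a null set, for every null $j$. Take $u\in H$ and $v\in E'\cap F_l$ with $d(u,v)<s$. Then $|b_j(u)|<\beta_*+s$.

Suppose the arc through $u$ were critical. Its point $P$ would have level $x\in[\beta_k,\beta_*)$, and
$$
d(P,v)<s+\big|\,|b_j(u)|-x\,\big|\le s+\max\{\beta_*,\ \beta_*+s-\beta_k\}\le2\beta_* .
$$
By (9), $g_l(P)<\beta_*$. Choose $s'\in[x,\beta_*)$ with $g_l(P)<s'$. Then $N(P,s')\ge k+1>q(s')$, which contradicts $P\in F_a$. This proves the claim.

Summing (8) over the null outcomes now gives
$$
\sum_j\sigma(E_j)\le\alpha-\frac{\alpha\,\sigma(H)}{k+1}. \tag{10}
$$

It remains to bound $\sigma(E')$. Because $\sigma(H)<1/4$, we can write $\sigma(H)=G(y)/2$ with $G(y)<1/2$. Isoperimetry gives $\sigma(E')\le G(y+s)/2$. By convexity of $G$,
$$
G(s)\le\frac12\Big(\frac\alpha k+\frac\alpha{k+1}\Big)\le\frac{3\alpha}{2(k+1)} .
$$
Since $s\ge\beta_1$, Lemma 4(d) yields
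$$
\sigma(E')\le\frac23\,G(s)\,\sigma(H)\le\frac{\alpha\,\sigma(H)}{k+1}.
$$
Adding this to (10) gives $\sigma(E)\le\alpha$.

In both cases, the bound holds for every value of the deviations on which we conditioned in Appendix A.1. Averaging over them proves the theorem. ∎
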